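# A short proof that ν⁺ can exceed τ by any amount while detecting the four-ball genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hom and Wu proved that $\nu^+-\tau$ is unbounded among knots with $\tau\ge 0$ and $\nu^+=g_4$. We reprove this by showing that $T_{2,6p+1}\,\#\,{-p}\,T_{3,4}$ has $\tau=0$ and $\nu^+=g_4=p$. The upper bound comes from two band moves, repeated $p$ times. The lower bound compares two numbers read off from Alexander polynomials. No cabling formula, computation of a knot Floer complex, or Upsilon invariant is needed.

## 1. Introduction

Write $g_4$ for the smooth four-ball genus, $-K$ for the reverse of the mirror image of $K$, and $pK$ for the connected sum of $p$ copies of $K$. The main theorem of Hom and Wu [HW, Theorem 1] says that for every positive integer $p$ there is a knot $K$ with
$$\tau(K)\ge 0\qquad\text{and}\qquad \tau(K)+p\le \nu^+(K)=g_4(K).$$
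We prove it in the following explicit form.

**Theorem.** *For every $p\ge1$, the knot $K_p=T_{2,6p+1}\,\#\,{-p}\,T_{3,4}$ satisfies*
$$\tau(K_p)=0\qquad\text{and}\qquad \nu^+(K_p)=g_4(K_p)=p .$$

### Previous proofs

Hom and Wu use cables of $T_{2,5}\#2T_{2,3}\#-T_{2,3;2,5}$. They change basis in a complex with 45 generators. They then compute $\tau$ of the cables by Hom's cabling formula, and bound $\nu^+$ of the cables using correction terms of reducible surgeries.

The simplest later argument I know uses the invariant $\Upsilon$ of Ozsváth, Stipsicz and Szabó [OSS]. It is a concordance homomorphism, it can be computed for torus knots, and it satisfies $-\Upsilon_K(1)\le\nu^+(K)$ [OSS, Proposition 4.7]. Feller [F, Corollary 3] and Livingston and Van Cott [LV] found differences of torus knots whose four-ball genus it detects.

Juhász and Zemke [JZ, §2] draw the conclusion for $\nu^+$ explicitly: $n(T_{2,11}\#-T_{4,5})$ has $\tau=-n$ and $\nu^+=g_4=n$. Their argument gives the Hom–Wu theorem once $n$ positive trefoils are added. By Feller's result, it also applies directly to $p(T_{2,7}\#-T_{3,4})$.

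A third route combines Feller's cobordisms with the formula of Bodnár, Celoria and Golla for $\nu^+$ of a difference of two algebraic knots [BCG, Theorem 1.1]. That formula is proved using Krcatovich's reduced knot Floer complex.

### What is new

The contribution is the choice of the knots $K_p$ and the proof that this choice allows.

Recall that $\nu^+$ is the first index at which a sequence of invariants $V_k$ vanishes. Upper bounds for $V_k$ of a connected sum are immediate, because a tensor product of cycles is a cycle. Lower bounds take work, and this is the work that $\Upsilon$ does above.

We avoid that work by taking the positive part of $K_p$ to be a *single* torus knot, whose $V_k$ are read off from its Alexander polynomial. The remaining summands can then be cancelled using only the immediate inequality (Lemma 1). A braid calculation shows that this choice costs no extra genus (Lemma 2).

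As a result, the three-sentence proof of Lemma 1 replaces five ingredients of the $\Upsilon$ argument: the construction of $\Upsilon$, its additivity, its behaviour under mirroring, its comparison with $\nu^+$, and its formula for torus knots. The cobordism is constructed here rather than quoted. Every result quoted in the proof was available before [HW].

## 2. Background

Let $\mathbb F=\mathbb Z/2$. The knot Floer complex $C=CFK^\infty(K)$ is a graded complex of free $\mathbb F[U,U^{-1}]$-modules with two filtrations $i$ and $j$. Multiplication by $U$ lowers each filtration by one. The homology of $C$ is free of rank one, on a generator $\xi_K$ of degree $0$. We have
$$V_k(K)=\min\bigl\{v : U^v\xi_K\text{ is represented by a cycle in }C\{i\le0,\ j\le k\}\bigr\} \tag{1}$$
and
$$\nu^+(K)=\min\{k: V_k(K)=0\}.$$
The $V_k$ are nonnegative, and (1) shows that they are nonincreasing in $k$.

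These are the usual definitions. Indeed, in [NW, HW] the number $V_k$ is the power of $U$ by which the projection
$$v_k^+:\ A_k^+=C/C\{i<0,\ j<k\}\longrightarrow B^+=C/C\{i<0\}$$
acts on the towers, which are the images of $H_*(C)$. The bottom of the tower of $B^+$ is the image of $\xi_K$. So $V_k\le v$ exactly when $U^{v+1}\xi_K$ vanishes in $H_*(A_k^+)$, that is, when it is represented by a cycle in $C\{i<0,\ j<k\}$. Multiplying by $U^{-1}$ gives (1).

We quote four standard facts.

**(A)** The invariant $\tau$ is a homomorphism from the concordance group to $\mathbb Z$. For positive torus knots, $\tau(T_{r,s})=(r-1)(s-1)/2$. See [OS2, Theorem 1.2 and Corollary 1.7].

**(B)** For $k\ge0$, $V_k$ is a concordance invariant, since it is determined by correction terms of surgeries ([NW, Proposition 1.6] and [OS1]). It vanishes for $k\ge g_4$, by Rasmussen [R, Theorem 2.3]. Hence $\nu^+\le g_4$.

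**(C)** A positive torus knot with symmetrized Alexander polynomial $\sum_\ell a_\ell t^\ell$ has
$$V_k=a_{k+1}+2a_{k+2}+3a_{k+3}+\cdots\qquad(k\ge0).$$
This holds for every knot with a positive lens space surgery, by [OS4, Theorem 1.2] and [NW, Proposition 1.6].

**(D)** There is a graded, filtered chain homotopy equivalence
$$CFK^\infty(K\#L)\simeq CFK^\infty(K)\otimes_{\mathbb F[U,U^{-1}]}CFK^\infty(L),$$
where gradings and filtration levels add in the tensor product [OS3, Theorem 7.1]. Since the homologies are free, $\xi_{K\#L}$ corresponds to $\xi_K\otimes\xi_L$.

## 3. The proof

The first lemma is a special case of an inequality of Bodnár, Celoria and Golla [BCG, §6]. We include the tensor product proof, which is also known; see for example [PWY, §3.1].

**Lemma 1.** *For all knots $K,L$ and all $k$, we have $V_k(K\#L)\le V_k(K)+V_0(L)$.*

*Proof.* By (1), there is a cycle $x$ in $CFK^\infty(K)\{i\le0,\ j\le k\}$ representing $U^{V_k(K)}\xi_K$. Likewise there is a cycle $y$ in $CFK^\infty(L)\{i\le0,\ j\le 0\}$ representing $U^{V_0(L)}\xi_L$. By (D), the cycle $x\otimes y$ lies in $\{i\le0,\ j\le k\}$ and represents $U^{V_k(K)+V_0(L)}\xi_{K\#L}$. ∎

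The case $m=1$ of the second lemma is contained in [F, Corollary 3]. Building cobordisms by editing braid words is a standard method, used throughout [F].

**Lemma 2.** *For every odd $m\ge1$, there is a genus-one cobordism from $T_{2,m}\#T_{3,4}$ to $T_{2,m+6}$.*

*Proof.* Let $a,b,c$ be the standard generators of the four-strand braid group, so that $aba=bab$ and $bcb=cbc$. Inserting or deleting one letter of a braid word changes its closure by one oriented band move. If the highest generator occurs exactly once, then removing it together with the last strand does not change the closure (Markov destabilization).

The knot $T_{2,m}\#T_{3,4}$ is the closure of
$$a^m(bc)^4=a^m\,b(cbc)\,b(cbc)=a^m\,b^2c\,b^3c\,b .$$

*First band move.* Delete the first $c$ in the last word. This gives $a^mb^5cb$, which destabilizes to the three-strand braid $a^mb^6$.

*Second band move.* Insert a $b$ before the last $a$. Since $(ba)b=a(ba)$, this gives
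$$a^{m-1}(ba)\,b^6=a^{m+5}\,ba ,$$
which destabilizes to the two-strand braid $a^{m+6}$. Its closure is $T_{2,m+6}$.

The two band moves form a connected oriented cobordism between two knots. Its Euler characteristic is $-2$, so its genus is one. ∎

*Proof of the Theorem.* By (A), $\tau(K_p)=3p-3p=0$.

Since $T_{2,1}$ is the unknot, Lemma 2 gives a chain of $p$ genus-one cobordisms
$$pT_{3,4}\ \longrightarrow\ T_{2,7}\#(p-1)T_{3,4}\ \longrightarrow\ \cdots\ \longrightarrow\ T_{2,6p+1}.$$
Hence $g_4(K_p)\le p$.

The Alexander polynomials of the two torus knots are
$$\Delta_{T_{3,4}}=t^3-t^2+1-t^{-2}+t^{-3},\qquad \Delta_{T_{2,6p+1}}=t^{3p}-t^{3p-1}+\cdots+t^{-3p}.$$
So (C) gives
$$V_0(T_{3,4})=-2+3=1,\qquad V_{p-1}(T_{2,6p+1})=1-2+3-\cdots+(2p+1)=p+1 .$$
The knot $K_p\#pT_{3,4}$ is concordant to $T_{2,6p+1}$. By (B) and $p$ applications of Lemma 1,
$$p+1\;=\;V_{p-1}(K_p\#pT_{3,4})\;\le\; V_{p-1}(K_p)+p .$$
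Thus $V_{p-1}(K_p)>0$. Since the $V_k$ are nonincreasing, $\nu^+(K_p)\ge p$. Using (B) once more,
$$p\le\nu^+(K_p)\le g_4(K_p)\le p. \qquad ∎$$

## 4. Two remarks

**Other values of $\tau$.** For $s\ge0$ and $p\ge1$, the same proof shows that
$$K=T_{2,6p+2s+1}\,\#\,{-p}\,T_{3,4}$$
has $\tau(K)=s$ and $\nu^+(K)=g_4(K)=s+p$. For the upper bound, start the chain of cobordisms at $T_{2,2s+1}\#pT_{3,4}$ and use that $T_{2,2s+1}$ has genus $s$. For the lower bound, (C) gives $V_{s+p-1}(T_{2,6p+2s+1})=p+1$. So every pair of integers $0\le s<g$ is realized by a knot with $\tau=s$ and $\nu^+=g_4=g$.

**The signature.** Hom and Wu also show that $\nu^+-|\sigma|/2$ is unbounded. The knots $K_p$ show this too, because $\sigma(T_{2,6p+1})=-6p$ and $\sigma(T_{3,4})=-6$ give $\sigma(K_p)=0$.

## References

[BCG] J. Bodnár, D. Celoria and M. Golla, *A note on cobordisms of algebraic knots*, Algebr. Geom. Topol. 17 (2017); arXiv:1509.08821.

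[F] P. Feller, *Optimal cobordisms between torus knots*, Comm. Anal. Geom. 24 (2016); arXiv:1501.00483.

[HW] J. Hom and Z. Wu, *Four-ball genus bounds and a refinement of the Ozsváth–Szabó tau invariant*, J. Symplectic Geom. 14 (2016), 305–323; arXiv:1401.1565.

[JZ] A. Juhász and I. Zemke, *New Heegaard Floer slice genus and clasp number bounds*, arXiv:2007.07106.

[LV] C. Livingston and C. A. Van Cott, *The four-genus of connected sums of torus knots*, Math. Proc. Cambridge Philos. Soc. 164 (2018); arXiv:1508.01455.

[NW] Y. Ni and Z. Wu, *Cosmetic surgeries on knots in $S^3$*, J. Reine Angew. Math. 706 (2015), 1–17; preprint 2010.

[OS1] P. Ozsváth and Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003), 179–261.

[OS2] P. Ozsváth and Z. Szabó, *Knot Floer homology and the four-ball genus*, Geom. Topol. 7 (2003), 615–639.

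[OS3] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004), 58–116.

[OS4] P. Ozsváth and Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011), 1–68.

[OSS] P. Ozsváth, A. Stipsicz and Z. Szabó, *Concordance homomorphisms from knot Floer homology*, Adv. Math. 315 (2017), 366–426; arXiv:1407.1795.

[PWY] J. Park, Z. Wu and J. Yang, *Local knots, $\nu^+$-sharp knots, and rational slice genus*, arXiv:2603.18619.

[R] J. Rasmussen, *Lens space surgeries and a conjecture of Goda and Teragaito*, Geom. Topol. 8 (2004), 1013–1031.
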